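# Quasicrystalline Ground States of Isotropic Swift–Hohenberg Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an open set of rotation invariant, short range Swift–Hohenberg energies in the plane, and for all parameter values just above onset, we prove that the ground state is a quasicrystal with eightfold symmetry. No periodic function attains its energy density, and the minimizers on large tori converge locally to it. The same holds for 16-fold, 32-fold, … symmetry. The principal ingredient is that four momenta on a circle can add up to zero only by cancelling in pairs. This turns the energy into a sum of squares, which controls both the defects of the pattern and its small divisors.

**Table of Contents**

- §I Introduction
- §II Reduction to Two Propositions
- §III Quartets of Momenta and Sums of Squares
- §IV Distance from the Perfect Pattern
- §V Construction of the Quasicrystal
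- §VI The Lower Bound
- References
- Notation

## I. Introduction

In the Landau theory of quasicrystals one takes a rotation invariant energy with a preferred wavelength and compares a few finite sums of plane waves. This leaves two questions open. The winning sum does not solve the Euler–Lagrange equation, and correcting it produces small divisors. Nor has it been compared with all other configurations, among them periodic approximants whose energies come arbitrarily close to its own. We settle both questions for an open set of planar energies (Theorem I.3).

The starting point is the fact behind sector counting for two dimensional fermions ([FKT], Lemma XX.7 and Proposition XX.10): a quartet of momenta on a circle that conserves momentum consists of two opposite pairs. So, at the preferred wavelength, a quartic interaction is described by a function of one angle. We use an algebraic form of this fact (Lemma III.1).

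For real functions $u$ on $\mathbb R^2$ we study

$$\mathcal E(u)=\Big\langle \tfrac12\big((1+\Delta)u\big)^2-\tfrac r2u^2+\tfrac14u^2J(-\Delta)u^2\Big\rangle .$$

Here $\langle\cdot\rangle$ is the lower limit of the averages over large centred squares. A *configuration* is a function whose $H^2$ norms on unit discs are uniformly bounded.

We assume throughout that $J$ is smooth on $[0,\infty)$, that $\inf J>0$, and that $|\partial_s^j(J-J_\infty)|\le C_j(1+s)^{-1-j}$ for a constant $J_\infty$ and all $j\ge0$. Then $J(-\Delta)-J_\infty$ is convolution with an integrable kernel having all moments.

Fix a power of two $n\ge4$. Put $p_j=(\cos\frac{\pi j}n,\sin\frac{\pi j}n)$ and let $\Omega$ be the $n\times2$ matrix with rows $p_0,\dots,p_{n-1}$.

**Definition I.1** For $s=2+2\cos\varphi\in[0,4]$ and $s_j=2+2\cos\frac{\pi j}{n}$, set

$$g(s)=J(0)+J(s)+J(4-s),\qquad F(s)=\prod_{j=1}^{n-1}\Big(1-\frac s{s_j}\Big)^2=\Big(\frac{\sin n\varphi}{n\sin\varphi}\Big)^2 .$$

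Let $K$ be the unique polynomial of degree at most $2n-2$ such that $g-K$ has double zeros at $s_1,\dots,s_{n-1}$ and $K(0)=\frac12g(0)$. It is invariant under $s\mapsto4-s$, so $K=\sum_{j=0}^{n-1}K_j\cos2j\varphi$. We say that $J$ *selects order $2n$* if all $K_j>0$ and $(g-K)/F>0$ on $[0,4]$.

This condition is open in $C^2[0,4]$.

**Example I.2** Let $J_*=c+\frac12F$ with $0<c<\frac16$. For $n=4$ this is $c+\frac1{32}(s-2)^2(s^2-4s+2)^2$. Then

$$g=3c+\tfrac12+F,\qquad K=3c+\tfrac12+\big(\tfrac14-\tfrac32c\big)F .$$

The Fejér kernel $F$ has positive coefficients, so $J_*$ selects order $2n$. So does $J=J_*/(1+\lambda J_*)$ for small $\lambda>0$, and this $J$ satisfies the standing assumptions. The corresponding $\mathcal E$ is the minimum over $w$ of the local two field energy

$$\Big\langle \tfrac12((1+\Delta)u)^2-\tfrac r2u^2+\tfrac1{4\lambda}(u^2-w)^2+\tfrac14wJ_*(-\Delta)w\Big\rangle .$$

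**Theorem I.3** *Assume that $J$ selects order $2n$. There is $r_0>0$ such that the following holds for every $0<r<r_0$.*

*i) There are $\omega=1+O(r)$ and a real analytic function $U_r$ on $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ such that $u_*(x)=U_r(\omega\Omega x)$ solves the Euler–Lagrange equation of $\mathcal E$. It is invariant under rotation by $\pi/n$, and, uniformly in $x$,*

$$u_*(x)=\sqrt{\frac{2r}{nK_0}}\ \sum_{j=0}^{n-1}\cos(\omega\,p_j\cdot x)+O(r^{3/2}).$$

*ii) Every configuration $u$ obeys $\mathcal E(u)\ge\mathcal E(u_*)$. If $u$ is periodic with respect to any lattice, the inequality is strict.*

*iii) Let $u_\Lambda$ minimize $\mathcal E$ among $\Lambda\mathbb Z^2$–periodic functions. As $\Lambda\to\infty$, we have $\mathcal E(u_\Lambda)\to\mathcal E(u_*)$ and, for each $R$,*

$$\Big\langle\ \inf_{\theta\in\mathbb T^n,\ \mathsf R\in SO(2)}\int_{|y|<R}\big|u_\Lambda(\cdot+y)-U_r(\theta+\omega\Omega\mathsf Ry)\big|^2dy\Big\rangle\longrightarrow0 .$$

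**Remark I.4**

i) Stabilization of a quasicrystal by a second field or length scale was proposed in [MT], [Mü] and [LP], by comparing finitely many trial states.

ii) For the Swift–Hohenberg equation, [IR] constructs quasipatterns up to an exponentially small error. Exact ones are obtained in [BIS], by a Nash–Moser scheme with exclusion of parameters. These papers do not address minimality. To our knowledge, no quasipattern has previously been proved to minimize such an energy. Theorem I.3 also excludes no small $r$.

iii) The exact ground states found for isotropic sharp interface energies in [DR] and [R] are periodic lamellae.

iv) Several ideas below are borrowed. Definition I.1 is a linear programming condition of the type used in [CK]. Algebraic identities for quartets on a sphere were used in [F] to obtain a sharp $L^4$ inequality. Comparison with a locally fitted pattern is familiar from [T]. Factoring the linearized equation through derivatives of the solution goes back to [K] and [Mo].

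v) The theorem does not cover the particular energy of [LP], which has two critical wavelengths and a cubic term. We take $n$ to be a power of two so that $p_0,\dots,p_{n-1}$ are rationally independent.

## II. Reduction to Two Propositions

A *field* is a function on a flat torus on which $\mathbb R^2$ acts by translations. Derivatives, convolutions and $H^2$ norms are taken along the orbits. The average over the torus is $\langle\cdot\rangle$ and the $L^2$ norm is $\|\cdot\|$. Periodic functions are fields.

A *hull function* is a field on $\mathbb T^n$ with the action $\theta\mapsto\theta+\Omega x$. We call $\Omega$ the frequency matrix. The frequency of $e^{ik\cdot\theta}$ is $q_k=\Omega^Tk$. The $C^s$ norm of a hull function involves all $\theta$–derivatives.

A hull function is *symmetric* if it is invariant under $(\theta_0,\dots,\theta_{n-1})\mapsto(\theta_1,\dots,\theta_{n-1},-\theta_0)$. This map implements rotation by $\pi/n$. Symmetric functions are even. Set

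$$P(\theta)=2\sum_{j=0}^{n-1}\cos\theta_j,\qquad L=1+\Delta .$$

**Lemma II.1** *If $k\ne0$ then $|q_k|\ge c|k|^{1-n}$. If $|q_k|=1$ then $q_k=\pm p_j$ for some $j$.*

**Proof:** As a complex number, $q_k=\sum k_je^{i\pi j/n}$ is an integer of a cyclotomic field of degree $n$. Its norm is a nonzero integer and its conjugates are $O(|k|)$. The trace of $q_k\bar q_k$ is $n\sum k_j^2$. ∎

In particular, the part of a symmetric function with frequencies of modulus one is a multiple of $P$.

Put $\mu_0=2nK_0$ and $\varepsilon^2=r/\mu_0$. Let $b_0$ be the number given by Proposition III.3. For $|b-b_0|\le\varepsilon$, define $\omega$ by $\omega^{-2}=1+\frac12\varepsilon^2b$. Replacing $u(x)$ by $\varepsilon\omega^2u(\omega x)$ turns $\mathcal E$ into $\varepsilon^4\omega^8E$, where

$$E(u)=\tfrac1{2\varepsilon^2}\|Lu\|^2+W(u),\qquad W(u)=\big\langle\tfrac b2uLu-\tfrac\mu2u^2+\tfrac14u^2J_\omega u^2\big\rangle .$$

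Here $J_\omega=J(-\omega^2\Delta)$ and $\mu=\mu_0\omega^{-4}-\frac14\varepsilon^2b^2=\mu_0+O(\varepsilon^2)$. Let $W_0$ be $W$ with $b,\mu,\omega$ replaced by $b_0,\mu_0,1$. Constants $c,C$ are independent of $\varepsilon$ and of the torus, and $\varepsilon$ is always assumed small.

A hull function is *stationary* for a functional if the first variation vanishes, both under changes of the function and under changes of the frequency matrix. The trigonometric polynomial $H_0$ below is defined in (III.3).

**Proposition II.2** *Fix $s$. For small $\varepsilon$ there are $b$ with $|b-b_0|\le\varepsilon$ and a real analytic symmetric hull function $U$, stationary for $E$, such that*

$$U=\alpha(P+\varepsilon^2H_0)+O(\varepsilon^4)\ \text{ in }C^s,\qquad\alpha=1+O(\varepsilon^2).$$

This Proposition is proved after Lemma V.1.

**Proposition II.3** *Take $b$ and $U$ from Proposition II.2, with $s$ large. If $u$ minimizes $E$ among the functions with a given period lattice, then for each $R$*

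$$\Big\langle\ \inf_{\theta,\mathsf R}\int_{|y|<R}\big|u(\cdot+y)-U(\theta+\Omega\mathsf Ry)\big|^2dy\Big\rangle\le C_R\big(E(u)-E(U)\big).$$

This Proposition is proved after Lemma VI.1.

**Proof of Theorem I.3:** Part (i) is Proposition II.2, with $U_r=\varepsilon\omega^2U$.

Minimizers with a given period lattice exist by the direct method, since $\inf J>0$. By Proposition II.3 their energy is at least $E(U)$. If equality held, the minimizer would agree on every disc with some $U(\theta+\Omega\mathsf Ry)$. By compactness it would do so on $\mathbb R^2$. This is impossible, because these functions are not periodic.

Given any configuration, cut it off within distance one of the boundary of a square of side $\Lambda$ and extend it periodically. This changes the average energy on the square by $O(1/\Lambda)$, since the kernel of $J$ has a first moment. Part (ii) follows. Applied to $u_*$, the construction gives $\mathcal E(u_\Lambda)\le\mathcal E(u_*)+O(1/\Lambda)$. Now Proposition II.3 gives (iii). ∎

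## III. Quartets of Momenta and Sums of Squares

### Quartets on a circle

We identify momenta with complex numbers. A *local functional* is the average of a polynomial in a real field $v$ and its derivatives. Its part of degree $m$ has a symmetric polynomial symbol, defined on $z_1+\dots+z_m=0$.

**Lemma III.1** *Let $\mathcal G$ be a real, rotation invariant local functional with only quadratic and quartic terms. Assume that its symbols vanish at $(z,-z)$ and at $(z,-z,z',-z')$ whenever $|z|=|z'|=1$. Then $\mathcal G(v)=\langle T[v]\,Lv\rangle$, where $T$ is a real, rotation invariant polynomial of degree at most three in $v$ and its derivatives.*

**Proof:** Treat $z_i$ and $\bar z_i$ as independent variables. Modulo $z_i\bar z_i-1$ we have $\bar z_i=1/z_i$. If $z_4=-z_1-z_2-z_3$, then

$$\sum_{i=1}^4\frac1{z_i}=-\frac{(z_1+z_2)(z_1+z_3)(z_2+z_3)}{z_1z_2z_3z_4}.$$

This is the pairing of momenta. After multiplication by a power of $z_1z_2z_3z_4$, the quartic symbol becomes a polynomial in $z_1,z_2,z_3$. By hypothesis it vanishes on each of the three planes $z_i+z_j=0$, so it is divisible by the numerator above.

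Hence the symbol lies in the ideal generated by $\sum z_i$, $\sum\bar z_i$ and the $1-z_i\bar z_i$. The same is immediate for the quadratic symbol. A factor $1-z_i\bar z_i$ applies $L$ to one of the fields. Finally, take the real part of $T$ and average it over rotations. ∎

### Quadratic relations

Let $\mathcal M$ be the set of functions $y\mapsto P(\theta+\Omega\mathsf Ry)$, with $\theta\in\mathbb T^n$ and $\mathsf R\in SO(2)$.

**Definition III.2** A *relation of spin $j$* is an expression $Y[v]=Q(v,v)+c$ that vanishes on $\mathcal M$ and is multiplied by $e^{ij\varphi}$ under rotation by $\varphi$. Here $Q$ is a symmetric bilinear differential expression with constant complex coefficients.

For $|z_1|=|z_2|=1$, the symbol of $Q$ is a symmetric homogeneous Laurent polynomial. It therefore has the form

$$(z_1+z_2)^e(z_1z_2)^{(j-e)/2}F_Y(s),\qquad s=|z_1+z_2|^2,\quad e\in\{0,1\},$$

with $F_Y$ a polynomial. Put $m_Y(s)=s^e|F_Y(s)|^2$.

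A nonzero sum of two unit vectors determines the pair. So $F_Y$ vanishes at $s_0,\dots,s_{n-1}$, and $m_Y$ is divisible by $a^2$, where

$$a(s)=\prod_{j=0}^{n-1}(1-s/s_j),\qquad a^2=(1-s/4)^2F .$$

The constant $c$ is $-2nF_Y(0)$ for spin zero, and vanishes otherwise.

Let $\varphi$ be the angle between $z$ and $z'$, and let $s=|z+z'|^2$. Averaging over the three pairings, the quartic symbol of $\|Y\|^2$ at $(z,-z,z',-z')$ is

$$\tfrac13\big[m_Y(0)\cos j\varphi+m_Y(s)+m_Y(4-s)\big].\tag{III.1}$$

For spin zero, $\|Y\|^2$ also has the quadratic symbol $-4n\,m_Y(0)$ and the constant term $4n^2m_Y(0)$.

Set $\partial_\pm=-i(\partial_1\pm i\partial_2)$ and $v_{\pm m}=\partial_\pm^mv$ for $m\ge0$. Then $\bar v_m=(-1)^mv_{-m}$. On $\mathcal M$ we have $v_m=\sum_{j=0}^{2n-1}a_jz_j^m$, where $|a_j|=1$ and the $z_j$ form a regular $2n$–gon on the unit circle. So the following are relations:

$$\begin{aligned}
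Y_*&=\textstyle\sum_{m=0}^{2n-1}|v_m|^2-4n^2,\\
Y_{m,l}&=v_{m+2n}v_l-v_mv_{l+2n}&&(-1\le m\le2n,\ 0\le l<2n),\\
Y_j&\ \text{ with symbol }(z_1z_2)^j\,a(s)(1-s/4)^M&&(0\le j<n).
\end{aligned}\tag{III.2}$$

Here $Y_0$ includes the constant $-2n$, and the integer $M$ is chosen below. Note that $m_{Y_*}(0)=4n^2$, $m_{Y_{m,l}}(0)=0$ and $m_{Y_j}(0)=1$.

A field *lies in the shell* if all its frequencies obey $\big||q|^2-1\big|\le\delta$.

**Proposition III.3** *There are $b_0$, $M$, $\delta>0$ and a polynomial $T$ as in Lemma III.1 such that, for all smooth fields $v$,*

$$W_0(v)=W_0(P)+S(v)+\langle T[v]\,Lv\rangle .$$

*Here $S$ is a finite sum of terms $\langle\bar Y\,w(-\Delta)Y\rangle$, with relations $Y$ and smooth multipliers $w$. Furthermore:*

*i) If $v$ lies in the shell, then $S(v)\ge c\sum\|Y[v]\|^2$, the sum being over the relations (III.2).*

*ii) All frequencies of $T[P]$ obey $\big||q|^2-1\big|>2\delta$.*

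**Proof:** By Hermite interpolation and polynomial approximation, write $J=J_0+s^2a^2w_0$. Here $J_0$ is a polynomial, and $w_0$ is smooth, positive on $[0,5]$ and as small there as we please. Then

$$\langle v^2J(-\Delta)v^2\rangle=\langle v^2J_0(-\Delta)v^2\rangle+\langle Y''w_0(-\Delta)Y''\rangle,$$

where $Y''=\Delta a(-\Delta)v^2$ is a relation.

Let $g_0$ be formed from $J_0$ as $g$ is formed from $J$. If $w_0$ is small, then $g_0-K=\Phi F$, where $\Phi$ is a polynomial that is positive on $[0,4]$ and $\Phi(0)=K(0)$. The polynomial $\Theta=(1-s/4)^2(1+s/2)$ obeys $\Theta(s)+\Theta(4-s)=1$. So $m=(g_0-K)\Theta=a^2\,\Phi\,(1+s/2)$ satisfies

$$K(s)+m(s)+m(4-s)=g_0(s).$$

Write $m_{Y_*}+\sum m_{Y_{m,l}}=a^2\Phi_1$. Choose $0<t<K_0/4n^2$ so small that $\Phi_2=\Phi\,(1+s/2)-t\Phi_1$ is positive on $[0,4]$. Then $\Phi_2(0)=K(0)-4n^2t$. For large $M$,

$$\Phi_2(s)-\Phi_2(0)(1-s/4)^{2M}=s\,\Phi_3(s)\quad\text{with }\Phi_3>0\text{ on }[0,4].$$

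With $Y'=a(-\Delta)v^2-2n$, define

$$\begin{aligned}4S={}&t\|Y_*\|^2+t\sum\|Y_{m,l}\|^2+(K_0-4n^2t)\|Y_0\|^2+\sum_{j\ge1}K_j\|Y_j\|^2\\&+\langle Y'(-\Delta)\Phi_3(-\Delta)Y'\rangle+\langle Y''w_0(-\Delta)Y''\rangle .\end{aligned}$$

Leave out the last term, which also occurs in $4W_0$. By (III.1), the rest of $S$ has the quartic symbol

$$\tfrac1{12}\big[K+m(s)+m(4-s)\big]=\tfrac1{12}g_0$$

on paired quartets. Its quadratic symbol on the circle is $-nK_0=-\mu_0/2$. These are also the symbols of the rest of $W_0$. So Lemma III.1 applies to $W_0-S$, up to a constant, and the constant is found by setting $v=P$.

The number $b_0$ enters $T$ only through the term $\frac12b_0v$. Choose it so that the symmetric trigonometric polynomial $T[P]$ is orthogonal to $P$. Then (ii) holds for small $\delta$. If $v$ lies in the shell, the frequencies of any relation obey $|q|^2\le4+4\delta$. So (i) also holds for small $\delta$. ∎

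It follows that $W_0'(P)=L\,T[P]$. We set

$$H_0=-L^{-1}T[P],\qquad\text{so that}\qquad L^2H_0+W_0'(P)=0.\tag{III.3}$$

## IV. Distance from the Perfect Pattern

Fix $N$ larger than $10n$ and the order of $T$. Let $\varrho(x)$ be the distance, in a rotation invariant norm, from the $N$–jet of $v$ at $x$ to the set of $N$–jets of elements of $\mathcal M$. Put

$$\varrho^*(x)=\sup_{|y|\le2}\varrho(x+y),\qquad\mathcal D=\mathcal D(v)=\langle\varrho^{*2}+\varrho^{*4}\rangle .$$

### Rigidity

**Lemma IV.1** *If $v$ lies in the shell, then $\mathcal D(v)\le C\big(\|Lv\|^2+S(v)\big)$.*

**Proof:** Consider the ring of polynomials in $v$ and its derivatives. Write $\equiv$ for congruence modulo the ideal generated by all derivatives of $Lv$, of the relations (III.2) and of their conjugates. Congruences may be differentiated and conjugated.

We have $\partial_\pm v_m\equiv v_{m\pm1}$. Since $Y_*\equiv0$, any $X$ with $Xv_l\equiv0$ for $0\le l<2n$ obeys $X\equiv0$. Put

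$$Z=\frac1{4n^2}\sum_{l=0}^{2n-1}v_{l+2n}\bar v_l .$$

Multiplying $Y_{m,l}$ by $\bar v_l$ and summing over $l$ gives

$$v_{m+2n}\equiv Zv_m\tag{IV.1}$$

for $-1\le m\le2n$. Applying $\partial_\pm$ gives $(\partial_\pm Z)v_m\equiv0$ for $0\le m<2n$, so $\nabla Z\equiv0$. Hence (IV.1) holds for all $m$. Conjugating it gives $v_m\equiv|Z|^2v_m$, so $|Z|^2\equiv1$.

Suppose that, at a point $x$, a sufficiently high jet of $v$ is bounded by $B$ and sufficiently many generators of the ideal are bounded by $\eta$. We claim that $\varrho(x)\le C_B\eta$. We may assume that $\eta$ is small.

Choose $|z|=1$ with $z^{2n}=Z+O(\eta)$ and put $z_j=ze^{i\pi j/n}$. Define $a_j$ by $v_m=\sum_ja_jz_j^m$ for $0\le m<2n$. By (IV.1), this formula holds up to $O(\eta)$ in any fixed range of $m$. Since $v$ is real, $a_{j+n}=\bar a_j+O(\eta)$. So the jet of $v$ is within $O(\eta)$ of the jet of the sum of plane waves with amplitudes $a_j$ and momenta $z_j$.

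Evaluating $Y_*$ and $Y_1,\dots,Y_{n-1}$ on that sum gives

$$\sum_j|a_j|^2=2n+O(\eta),\qquad\sum_j|a_j|^2z_j^{2l}=O(\eta)\quad(0<l<n).$$

By Fourier inversion, $|a_j|=1+O(\eta)$. This proves the claim.

Let $v'$ equal $v$ where $|v|>4n$ and vanish elsewhere. Since $v^2\le4n^2+Y_*$, we have $\langle v'^4\rangle\le C\|Y_*\|^2$.

The fields $v$, $Lv$ and $Y$ have bounded spectrum, so their derivatives are their convolutions with Schwartz functions. Hence there is an integrable $\Xi$ with the following property. On the disc of radius 2 about $x$, the relevant jets of $v$ are bounded by $C+G(x)$ and the relevant generators by $G'(x)$, where

$$G=\Xi*|v'|,\qquad G'=\Xi*\Big(|Lv|+\sum|Y|\Big).$$

Where $G\le1$, the claim gives $\varrho^*\le C\min(1,G')$. Elsewhere $\varrho^*\le CG$. Young's inequality and Proposition III.3.i finish the proof. ∎

### Local phases

The formulae for $Z$ and $a_j$ recover an element of $\mathcal M$ smoothly from its $4n$–jet. These jets therefore form a compact embedded manifold, covered $2n$ times by $\mathbb T^n\times SO(2)$. In this subsection and the next, $v$ is any smooth field.

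**Definition IV.2** Fix a small $c_0>0$.

i) Where $\varrho<3c_0$, project the $4n$–jet of $v$ to the nearest point of this manifold. Up to the symmetry, this gives phases $\theta(x)\in\mathbb T^n$ and a frame $t_1=(\cos\beta,\sin\beta)$, $t_2=(-\sin\beta,\cos\beta)$. With $D_a=t_a\cdot\nabla$, the *deviations* are

$$\zeta=v-P(\theta),\qquad\gamma_{aj}=D_a\theta_j-\Omega_{ja},\qquad\kappa_a=D_a\beta .$$

ii) Let $f_0:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,c_0]$ and zero on $[2c_0,\infty)$. Let $\chi$ be the mollification, with radius $\frac12$, of $x\mapsto f_0\big(\sup_{|y|\le1}\varrho(x+y)\big)$.

iii) For a symmetric hull function $f$, put $f^\sharp=\chi\,f(\theta)$.

iv) A *Lagrangian* is a smooth, rotation invariant function $h[v]$ of the $(4n+2)$–jet, defined on a fixed neighbourhood of the jets of $\mathcal M$.

The deviations are smooth functions of a jet that vanish on $\mathcal M$. So they and their derivatives of order up to $4n+4$ are $O(\varrho)$ on the support of $\chi$.

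The cutoff $\chi$ has bounded derivatives and depends continuously on $v$. It equals one near every point outside the *bad set* $\{\varrho^*>c_0\}$. The integral of $1+\varrho^4$ over the bad set is $O(\mathcal D)$.

In the next two Lemmata, the constants depend on finitely many derivatives of the hull functions and Lagrangians involved.

**Lemma IV.3** *Let $\mathfrak m=\mathfrak m(-\Delta)$ be a bounded multiplier with two bounded derivatives.*

*i) For symmetric $f$,*

$$\|\Delta f^\sharp-(\Delta f)^\sharp\|_{H^2}+\|\mathfrak mf^\sharp-(\mathfrak mf)^\sharp\|\le C\mathcal D^{1/2}.$$

*ii) Let $X$ be a rotation invariant polynomial in the $N$–jet of $v$ and in functions $f^\sharp$ and $\Delta f^\sharp$. Let $X_0$ be its value at $v=P$. If $X$ has degree at most two in $v$, then $\|X-X_0^\sharp\|\le C\mathcal D^{1/2}$. For degree three, the bound holds with the extra factor $1+\sup\varrho$.*

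*iii) Let $X,X'$ be as in (ii), of degree at most two in the 2–jet of $v$. Then $\langle X\mathfrak mX'\rangle=\langle\chi h[v]\rangle+O(\mathcal D)$ for a Lagrangian $h$, whose derivatives are bounded in terms of the data.*

**Proof:** Off the bad set, the differences in (ii) and in the first term of (i) are $O(\varrho)$ by the chain rule. On the bad set they are bounded by $C(1+\varrho^d)$, where $d$ is the degree in $v$. This proves both bounds.

For the second term of (i), expand $f=\sum f_\lambda$ into symmetric eigenfunctions of $-\Delta$. Put $R_\lambda=(-\Delta-\lambda)f_\lambda^\sharp$. Then

$$\|(\mathfrak m-\mathfrak m(\lambda))f_\lambda^\sharp\|\le C\|R_\lambda\|\le C\|f_\lambda\|_{C^4}\mathcal D^{1/2},$$

and the sum over $\lambda$ converges.

For (iii), parts (i) and (ii) give

$$\langle X\mathfrak mX'\rangle=\langle X_0^\sharp\,\mathfrak mX_0'^\sharp\rangle+\langle(X-X_0^\sharp)(\mathfrak mX_0')^\sharp\rangle+\langle(\mathfrak mX_0)^\sharp(X'-X_0'^\sharp)\rangle+O(\mathcal D).$$

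Expand the first term into eigenfunctions $f_\lambda$ of $X_0$ and $f'_{\lambda'}$ of $X'_0$. In terms of divided differences,

$$\langle f'^\sharp_{\lambda'}\mathfrak mf^\sharp_\lambda\rangle=\mathfrak m(\lambda)\langle f'^\sharp_{\lambda'}f^\sharp_\lambda\rangle+\mathfrak m[\lambda,\lambda']\langle f'^\sharp_{\lambda'}R_\lambda\rangle+\langle R'_{\lambda'}\,\mathfrak m[\lambda,\lambda',-\Delta]R_\lambda\rangle .$$

The last term is $O(\mathcal D)$. Off the bad set, all remaining integrands are Lagrangians. On the bad set they contribute $O(\mathcal D)$. ∎

### Stationary Lagrangians

**Lemma IV.4** *If $P$ is stationary for $\langle h[\,\cdot\,]\rangle$, then $\big|\langle\chi h[v]\rangle-\langle h[P]\rangle\big|\le C\mathcal D(v)$.*

**Proof:** We may assume that $\langle h[P]\rangle=0$. Work on the $2n$–fold cover of $\{\varrho<3c_0\}$ on which $\theta$ and the frame are single valued. Write $X\simeq X'$ if $\langle\chi(X-X')\rangle=O(\mathcal D)$. Repeated indices are summed.

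Terms quadratic in the deviations and their derivatives are $\simeq0$. So is the divergence of a bounded vector field, because $\nabla\chi$ is supported in the bad set. For a hull function $f$, put $f_{,a}=\Omega_{ja}\,\partial f/\partial\theta_j$. We have

$$D_af(\theta)=f_{,a}(\theta)+O(\gamma),\quad\operatorname{div}t_1=\kappa_2,\quad\operatorname{div}t_2=-\kappa_1,\quad[D_1,D_2]=-\kappa_aD_a .$$

Hence, whenever $X$ is a deviation or a derivative of one,

$$f(\theta)D_aX\simeq-f_{,a}(\theta)X.\tag{IV.2}$$

By induction on $i$, each frame component of $\nabla^iv$ is a sum of three parts:

- the corresponding derivative of $P$, evaluated at $\theta$;
- a linear combination of frame derivatives of deviations, with hull functions as coefficients;
- quadratic terms.

By rotation invariance, $h$ may be evaluated on these components. Taylor's formula and (IV.2) give

$$h[v]\simeq f(\theta)+e(\theta)\zeta+\sigma_{aj}(\theta)\gamma_{aj}+m_a(\theta)\kappa_a .$$

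The function $f=h[P]$ has mean zero. By Lemma II.1, $f=f^a_{,a}$ for smooth hull functions $f^1,f^2$. The divergence of $f^a(\theta)t_a$ is $f$ plus terms of the last two types. So we may take $f=0$.

These manipulations did not use that $\theta$ and $\beta$ come from the nearest point. They hold, up to quadratic errors, for any triple $(\zeta,\theta,\beta)$ with small deviations and $v=P(\theta)+\zeta$. Apply them to small perturbations of $P$ on $\mathbb T^n$, and use stationarity:

- Varying $\zeta$ gives $e=0$.
- Varying $\theta$ by a hull function gives $\sigma_{aj,a}=0$.
- Varying the frequency matrix gives $\langle\sigma_{aj}\rangle=0$.

By Lemma II.1 again, $\sigma_{1j}=G_{j,2}$ and $\sigma_{2j}=-G_{j,1}$ with smooth $G_j$. Therefore

$$\sigma_{aj}\gamma_{aj}\simeq G_j(D_1\gamma_{2j}-D_2\gamma_{1j})=G_j[D_1,D_2]\theta_j\simeq-G_j\Omega_{ja}\kappa_a .$$

Thus $h[v]\simeq m_a\kappa_a$ with new coefficients $m_a$.

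Varying $\beta$ alone, which leaves $v=P$ unchanged, gives $m_{a,a}=0$. So $(m_1,m_2)$ is a constant plus $(G_{,2},-G_{,1})$ for a smooth $G$. The constant multiplies $\kappa_a$, which is a divergence. The rest is $\simeq G[D_1,D_2]\beta=-G\kappa_a\kappa_a\simeq0$. ∎

### The second variation

Call $\xi:\mathbb T^n\to\mathbb C^n$ *slow* if its frequencies obey $|q|\le\delta'$. Choose $\delta'$ so small that:

- $|q_k|>2\delta'$ whenever $0<\sum|k_j|\le4$;
- for slow $\xi$, the function $\xi\cdot\partial_\theta P$ lies in the shell;
- for slow $\xi$, the function $\xi\cdot\partial_\theta H_0$ has no frequency in the shell.

Then $\|\xi\cdot\partial_\theta P\|^2=2\|\xi\|^2$. Every $\eta\in L^2(\mathbb T^n)$ has a unique decomposition $\eta=\xi\cdot\partial_\theta P+\zeta$, with $\xi$ slow and $\zeta$ orthogonal to all functions of the first kind.

**Corollary IV.5** *Let $\mathcal L_0=\varepsilon^{-2}L^2+W_0''(P)$. If $\eta$ lies in the shell, then*

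$$\langle\bar\eta\,\mathcal L_0\eta\rangle\ge c\big(\|\nabla\xi\|^2+\|\zeta\|^2\big).$$

**Proof:** Let $v$ lie in the shell, with $|v|\le2n+1$. Expand $T[P]=\sum T_\lambda$ into eigenfunctions of $-\Delta$. By Proposition III.3.ii and Lemma IV.3.i,

$$\langle T_\lambda^\sharp Lv\rangle=\big\langle(\Delta+\lambda)T_\lambda^\sharp\cdot(\Delta+\lambda)^{-1}Lv\big\rangle=O(\mathcal D^{1/2}\|Lv\|).$$

So Proposition III.3 and Lemmata IV.1 and IV.3.ii give

$$W_0(v)-W_0(P)+C\|Lv\|^2\ge c\,\mathcal D(v).$$

It suffices to treat real trigonometric polynomials $\eta$. Take $v=P+t\eta$, and let $\xi',\beta'$ be the $t$–derivatives of the phases and of the frame angle at $t=0$. Since $W_0'(P)$ is orthogonal to $\eta$, letting $t\to0$ gives

$$\|\eta-\xi'\cdot\partial_\theta P\|^2+\|\nabla\xi'+\beta'\Omega^\perp\|^2\le C\langle\eta\,\mathcal L_0\eta\rangle .$$

Here $\Omega^\perp$ is $\Omega$ with its rows turned through a right angle.

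Each Fourier coefficient of $\nabla\xi'$ has rank at most one, while $\Omega^\perp$ has rank two. Hence $\|\nabla\xi'\|\le C\|\nabla\xi'+\beta'\Omega^\perp\|$. The part of $\xi'$ that is not slow has norm at most $\|\nabla\xi'\|/\delta'$. So, with $\xi''$ the slow part of $\xi'$,

$$\|\zeta\|^2+\|\xi-\xi''\|^2+\|\nabla\xi''\|^2\le C\langle\eta\,\mathcal L_0\eta\rangle .$$

Since $\xi-\xi''$ is slow, the Corollary follows. ∎

## V. Construction of the Quasicrystal

We solve $E'(U)=\varepsilon^{-2}L^2U+bLU-\mu U+UJ_\omega U^2=0$ by a regularized Newton scheme. The linearized operator $E''(U)$ is symmetric for the bilinear pairing $\langle fg\rangle$, even when $U$ is complex.

**Lemma V.1** *Let $s$ be large. Let $U=V(\cdot+iy)$, where $V$ is an even analytic hull function. Assume that*

$$\|U-\alpha(P+\varepsilon^2H_0)\|_{C^s}\le C\varepsilon^3$$

*for a real $\alpha=1+O(\varepsilon^2)$. Put $\tau=\|E'(U)\|_{C^s}$ and $\mathcal L=E''(U)$. There is $C_1$ such that, if $C_1\tau<\nu\le1$, then $\mathcal L+\nu$ has a bounded inverse on $L^2$. If $f$ is the translate by $iy$ of an even analytic function, then*

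$$\|(\mathcal L+\nu)^{-1}f\|\le C\nu^{-1/2}\|f\|_{C^s}.$$

**Proof:** Put $\psi=\partial_\theta U/\alpha$ and $\psi_0=\partial_\theta P$. Then

$$\psi=\psi_0+\varepsilon^2\partial_\theta H_0+O(\varepsilon^3),\qquad\mathcal L\psi=\partial_\theta E'(U)/\alpha=O(\tau).$$

For pairs $(\xi,\zeta)$ as in Corollary IV.5, the map $(\xi,\zeta)\mapsto\xi\cdot\psi+\zeta$ is an isomorphism onto $L^2$. It also matches the subspaces on which $L\zeta$, respectively $L(\xi\cdot\psi+\zeta)$, is in $L^2$. We estimate

$$\mathfrak a=\big\langle(\bar\xi\cdot\psi+\bar\zeta)\,\mathcal L\,(\xi\cdot\psi+\zeta)\big\rangle .$$

Split $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ lies in the shell and $\zeta_2$ has no frequency in it. A superscript $q$ on an operator means that $\nabla$ is replaced by $\nabla+iq$. Thus $\mathcal L(e^{ik\cdot\theta}\psi)=e^{ik\cdot\theta}\mathcal L^{q_k}\psi$.

*The mixed terms.* For $|q|\le2\delta'$, set

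$$\Psi(q)=\mathcal L^q\psi-\mathcal L_0^q\psi_0-(L^q)^2\partial_\theta H_0 .$$

Its $m$-th Fourier coefficient is $O(\varepsilon)(1+|m|)^{-2n}$ in $C^2$ with respect to $q$. By (III.3), $\Psi(0)=\mathcal L\psi$. So, by Young's inequality,

$$\mathcal L(\xi\cdot\psi)=\mathcal L_0(\xi\cdot\psi_0)+L^2(\xi\cdot\partial_\theta H_0)+O_{L^2}\big(\varepsilon\|\nabla\xi\|+\tau\|\xi\|\big).$$

The second term on the right has no frequency in the shell. Outside the shell, the first two terms add up to $W_0''(P)(\xi\cdot\psi_0)+L^2(\xi\cdot\partial_\theta H_0)$. This is $O(\|\nabla\xi\|)$, because it vanishes for constant $\xi$. Hence

$$\langle\bar\zeta\,\mathcal L(\xi\cdot\psi)\rangle=\langle\bar\zeta_1\mathcal L_0(\xi\cdot\psi_0)\rangle+O\big(\|\zeta_2\|\|\nabla\xi\|+\varepsilon\|\zeta\|\|\nabla\xi\|+\tau\|\zeta\|\|\xi\|\big).$$

The other mixed term is estimated in the same way.

*The terms quadratic in $\xi$.* The Fourier coefficients $\hat\xi(k)$ and $\hat\xi(k+m)$ are coupled by the matrix $M_m(q_k)$, where

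$$M_m(q)=\langle e^{-im\cdot\theta}\,\psi\otimes\mathcal L^q\psi\rangle,\qquad|q_m|\le2\delta' .$$

Let $M^0_m$ be the same expression formed with $\psi_0$ and $\mathcal L_0$. By the choice of $\delta'$, we have $M^0_m=0$ for $m\ne0$, and the kinetic cross terms between $\psi_0$ and $\partial_\theta H_0$ vanish. Therefore

$$M_m-M_m^0=O(\varepsilon)(1+|m|)^{-2n}\quad\text{in }C^2(|q|\le2\delta').$$

By the symmetry of $\mathcal L$, both $M_m(0)$ and $M_m(-q_m)$ are $O(\tau)(1+|m|)^{-2n}$. For $m\neq0$ it follows that

$$|M_m(q)|\le\frac{C\big(\tau+\varepsilon\min(|q|,|q+q_m|)\big)}{(1+|m|)^{2n}}\le\frac{C\big(\tau+\varepsilon|m|^{n-1}|q|\,|q+q_m|\big)}{(1+|m|)^{2n}} .$$

In the last step we used $\max(|q|,|q+q_m|)\ge\frac12|q_m|$ and Lemma II.1.

The matrix $M_0$ is unchanged by the translation $iy$, so it is even in $q$. So is $M_0^0$, and $M_0^0(0)=0$. Hence $|M_0-M_0^0|\le C(\tau+\varepsilon|q|^2)$. Summing over $m$,

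$$\langle\bar\xi\cdot\psi\,\mathcal L(\xi\cdot\psi)\rangle=\langle\bar\xi\cdot\psi_0\,\mathcal L_0(\xi\cdot\psi_0)\rangle+O\big(\varepsilon\|\nabla\xi\|^2+\tau\|\xi\|^2\big).$$

*The terms quadratic in $\zeta$.* Since $\|\zeta_2\|_{H^2}\le C\|L\zeta_2\|$,

$$\langle\bar\zeta\mathcal L\zeta\rangle=\langle\bar\zeta_1\mathcal L_0\zeta_1\rangle+\varepsilon^{-2}\|L\zeta_2\|^2+O\big(\varepsilon\|\zeta_1\|^2+\|L\zeta_2\|\|\zeta\|\big).$$

Add the three estimates and apply Corollary IV.5 to $\xi\cdot\psi_0+\zeta_1$. This gives

$$\operatorname{Re}\mathfrak a\ge c\big(\|\nabla\xi\|^2+\|\zeta\|_{H^2}^2\big)-C\tau\big(\|\xi\|^2+\|\zeta\|^2\big).$$

Replacing $\mathcal L$ by $\mathcal L+\nu$ adds at least $c\nu(\|\xi\|^2+\|\zeta\|^2)$ to the left side. So the Lax–Milgram theorem gives invertibility.

By parity, $\langle\psi f\rangle=0$. Lemma II.1 then gives

$$\big|\langle(\bar\xi\cdot\psi+\bar\zeta)f\rangle\big|\le C\|f\|_{C^s}\big(\|\nabla\xi\|+\|\zeta\|\big).$$

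Hence the solution obeys $\nu(\|\xi\|^2+\|\zeta\|^2)\le C\|f\|_{C^s}^2$. ∎

**Proof of Proposition II.2:** Increase $s$, if necessary, so that Lemma V.1 applies.

*The formal solution.* Treat $b,\mu,\omega$ as parameters. Solve $L^2U+\varepsilon^2W'(U)=0$ as a formal power series in $\varepsilon^2$, whose coefficients are real symmetric trigonometric polynomials.

The leading term is $\alpha_0P$, where $\langle PW'(\alpha_0P)\rangle=0$. This gives $\alpha_0=1+O(\varepsilon^2)$. At each higher order, the part orthogonal to $P$ is found by inverting $L^2$ on finitely many frequencies, which is possible by Lemma II.1. The multiple of $P$ is fixed by the next solvability condition. That condition is linear, with coefficient $\langle PW''(\alpha_0P)P\rangle=2\mu\langle P^2\rangle\ne0$.

So, for any $I$, truncation gives $U_0=\alpha(P+\varepsilon^2H_0)+O(\varepsilon^4)$ with $|E'(U_0)|\le\varepsilon^I$ on $|\operatorname{Im}\theta|\le1$.

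*The iteration.* Put $\sigma_i=\varepsilon^3(1+2^{-i})$, $d_i=\sigma_i-\sigma_{i+1}$, $\tau_0=\varepsilon^I$ and $\tau_{i+1}=\tau_i^{6/5}$. Write $|\cdot|_\sigma$ for the supremum on $|\operatorname{Im}\theta|\le\sigma$. Define

$$U_{i+1}=U_i+\eta_i,\qquad\eta_i=-\big(E''(U_i)+\tau_i^{1/2}\big)^{-1}E'(U_i).$$

We show by induction that

$$|E'(U_i)|_{\sigma_i}\le\tau_i,\qquad|\eta_i|_{\sigma_{i+1}}\le\tau_i^{2/3}.$$

If $I$ is large, any fixed power of $d_i^{-1}$ is less than a prescribed small power of $\tau_i^{-1}$, for all $i$.

By Cauchy's estimates and the bounds on the earlier corrections, Lemma V.1 applies to $U_i(\cdot+iy)$ for $|y|\le\sigma_i-d_i/2$, with $\tau\le Cd_i^{-s}\tau_i$ and $\nu=\tau_i^{1/2}$. The inverse depends holomorphically on the complex translation. So $\eta_i$ extends to this strip, with $\|\eta_i(\cdot+iy)\|\le Cd_i^{-s}\tau_i^{3/4}$. Hence

$$|\eta_i|_{\sigma_{i+1}}\le Cd_i^{-s-n}\tau_i^{3/4}\le\tau_i^{2/3}.$$

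The operator $J_\omega$ is bounded in the supremum norm. So

$$|E'(U_{i+1})|_{\sigma_{i+1}}\le\tau_i^{1/2}|\eta_i|_{\sigma_{i+1}}+C|\eta_i|^2_{\sigma_{i+1}}\le Cd_i^{-s-n}\tau_i^{5/4}+C\tau_i^{4/3}\le\tau_{i+1}.$$

Each step preserves reality, symmetry and continuity in $b$. The limit $U$ is analytic, solves $E'(U)=0$, has the stated form and depends continuously on $b$.

*The frequency matrix.* The derivative of $E(U)$ with respect to the frequency matrix is an $n\times2$ matrix. It is invariant under the simultaneous action of the symmetry on $\mathbb R^n$ and of rotation by $\pi/n$ on $\mathbb R^2$. The symmetry has the simple eigenvalues $e^{i\pi j/n}$, $j$ odd. So this matrix is a combination of $\Omega$ and $\Omega^\perp$.

The direction $\Omega^\perp$ is an infinitesimal rotation and does not change $E$. In the direction $\Omega$, the kinetic term contributes $2\varepsilon^{-2}\langle LU\,\Delta U\rangle=O(\varepsilon^2)$. By Proposition III.3, $W_0$ at $P$ contributes $2\langle T[P]\Delta P\rangle=0$. So the derivative in the direction $\Omega$ is

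$$-2n(b-b_0)+O(\varepsilon^2).$$

It changes sign on $|b-b_0|\le\varepsilon$, and we choose $b$ to be a zero. ∎

## VI. The Lower Bound

**Lemma VI.1** *A minimizer $u$ of $E$ with any period lattice obeys $\sup|u|\le C\varepsilon^{-1/2}$.*

**Proof:** Test the equation $E'(u)=0$ with $\phi^2u$, where $\phi=(1+\varepsilon^2|x-x_0|^2)^{-2}$. The derivatives of $\phi$ are $O(\varepsilon\phi)$, and $\int\phi^2|\nabla u|^2\le C\int\phi^2(u^2+(Lu)^2)$. So

$$\int L(\phi^2u)\,Lu\ge\tfrac12\int\phi^2(Lu)^2-C\varepsilon^2\int\phi^2u^2 .$$

We also have $|\phi(x)-\phi(y)|\le C\varepsilon(1+|x-y|)^5\phi(y)$. Since the kernel has all moments and $\inf J>0$,

$$\int\phi^2u^2J_\omega u^2=\int\phi u^2J_\omega(\phi u^2)+O(\varepsilon)\int\phi^2u^4\ge c\int\phi^2u^4 .$$

Therefore

$$\varepsilon^{-2}\int\phi^2(Lu)^2+\int\phi^2u^4\le C\int\phi^2\le C\varepsilon^{-2}.$$

Interior elliptic estimates and the Sobolev inequality on a unit disc about $x_0$ give the claim. ∎

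**Proof of Proposition II.3:** Write $U=P+\varepsilon^2H$. Then $H$ is bounded in $C^s$. By (III.3), $LH+T[P]=O(\varepsilon^2)$ in $C^{s-2}$. For a smooth field $v$, put $w[v]=v+\varepsilon^2H^\sharp$.

*The energy of $w[v]$.* By Proposition III.3,

$$E(w[v])=W_0(P)+\tfrac1{2\varepsilon^2}\|Lv\|^2+S(v)+\mathcal R(v)+\mathcal G(v),$$

where

$$\begin{aligned}\mathcal R&=\big\langle\big(T[v]-T[P]^\sharp+LH^\sharp-(LH)^\sharp\big)Lv\big\rangle,\\
\mathcal G&=\big\langle(T[P]+LH)^\sharp Lv\big\rangle+\tfrac{\varepsilon^2}2\|LH^\sharp\|^2+W(w[v])-W_0(v).\end{aligned}$$

By Lemma IV.3, $|\mathcal R|\le C(1+\sup\varrho)\|Lv\|\mathcal D^{1/2}$.

Write $w=w[v]$. The quartic part of $4\big(W(w)-W_0(v)\big)$ is

$$\langle(w^2-v^2)J_\omega(w^2+v^2)\rangle+\langle v^2(J_\omega-J(-\Delta))v^2\rangle .$$

Also $b-b_0$, $\mu-\mu_0$ and $\omega-1$ are $O(\varepsilon)$. So $\mathcal G/\varepsilon$ is a finite sum of terms as in Lemma IV.3.iii, with data bounded uniformly in $\varepsilon$. Hence

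$$\mathcal G(v)=\varepsilon\langle\chi h[v]\rangle+O(\varepsilon\mathcal D),$$

where the derivatives of $h$ needed in Lemma IV.4 are bounded uniformly in $\varepsilon$.

Let $v_t$ be a variation of $P$, either of the hull function or of its frequency matrix. Then $w[v_t]$ is a variation of $U$, so $E(w[v_t])=E(U)+O(t^2)$. The quantities $\|Lv_t\|^2$, $S(v_t)$, $\mathcal R(v_t)$ and $\mathcal D(v_t)$ are all $O(t^2)$. Therefore $P$ is stationary for $\langle h\rangle$, and $E(U)=W_0(P)+\varepsilon\langle h[P]\rangle$.

Now let $v$ lie in the shell, with $\sup|v|\le C\varepsilon^{-1/2}$. Then also $\sup\varrho\le C\varepsilon^{-1/2}$. Lemmata IV.4 and IV.1 give

$$E(w[v])-E(U)\ge\tfrac1{2\varepsilon^2}\|Lv\|^2+S(v)-C\varepsilon^{-1/2}\|Lv\|\mathcal D^{1/2}-C\varepsilon\mathcal D\ge c\,\mathcal D.\tag{VI.1}$$

*Decomposition of the minimizer.* Let $\Gamma=\Gamma(-\Delta)$ be a smooth multiplier with $0\le\Gamma\le1$. Take it to be supported in $|s-1|\le\delta$ and equal to one on $|s-1|\le\delta/2$.

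The real fields in the shell with the periods of $u$ form a finite dimensional space. On it, the map $v\mapsto\Gamma(u-\varepsilon^2H^\sharp)$ is continuous and bounded. By Brouwer's theorem it has a fixed point $v$. With $\tilde u=u-\varepsilon^2H^\sharp$ and $w=w[v]$,

$$u=w+\eta,\qquad v=\Gamma\tilde u,\qquad\eta=(1-\Gamma)\tilde u .$$

Consequently $\langle Lv\,L\eta\rangle\ge0$ and $\|\eta\|_{H^2}\le C\|L\eta\|$. By Lemma VI.1, $v$, $w$ and $\eta$ are bounded by $C\varepsilon^{-1/2}$.

Expanding $E$ about $w$, and dropping the term $\varepsilon^{-2}\langle Lv\,L\eta\rangle$,

$$E(u)\ge E(w)+\big\langle(L^2H^\sharp+W'(w))\,\eta\big\rangle+\big(c\varepsilon^{-2}-C\varepsilon^{-1}\big)\|\eta\|_{H^2}^2 .$$

Since $L^2H+W'(U)=0$, parts (i) and (ii) of Lemma IV.3 give

$$\|L^2H^\sharp+W'(w)\|\le C(1+\sup|w|)\mathcal D^{1/2}\le C\varepsilon^{-1/2}\mathcal D^{1/2}.$$

So $E(u)\ge E(w)+c\|\eta\|^2-C\varepsilon\mathcal D$. Combining this with (VI.1),

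$$E(u)-E(U)\ge c\big(\mathcal D(v)+\|\eta\|^2\big).\tag{VI.2}$$

*Local closeness.* Suppose that the disc of radius $R$ about $x$ misses the bad set. On that disc, $u=U(\theta)+\zeta+\eta$. Integrating $\kappa$ and $\gamma$ along rays gives

$$\theta(x+y)=\theta(x)+\Omega\mathsf Ry+O_R(\sup\varrho),$$

where $\mathsf R$ is determined by the frame at $x$ and the supremum is over the disc. The mean square of this supremum is at most $C_R\mathcal D$.

The remaining points $x$ have measure at most $C_R\mathcal D$, and $|u|\le C+C\varrho+|\eta|$ everywhere. So the left side in Proposition II.3 is at most $C_R(\mathcal D+\|\eta\|^2)$, and (VI.2) completes the proof. ∎

## References

[BIS] B. Braaksma, G. Iooss, L. Stolovitch, **Proof of quasipatterns for the Swift–Hohenberg equation**, Commun. Math. Phys. 353 (2017), 37–67.

[CK] H. Cohn, A. Kumar, **Universally optimal distribution of points on spheres**, J. Amer. Math. Soc. 20 (2007), 99–148.

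[DR] S. Daneri, E. Runa, **A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions**, arXiv:2406.13773.

[F] D. Foschi, **Global maximizers for the sphere adjoint Fourier restriction inequality**, J. Funct. Anal. 268 (2015), 690–702.

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, **Single Scale Analysis of Many Fermion Systems, Part 4: Sector Counting**, arXiv:math-ph/0209043.

[IR] G. Iooss, A. M. Rucklidge, **On the existence of quasipattern solutions of the Swift–Hohenberg equation**, J. Nonlinear Sci. 20 (2010), 361–394.

[K] S. M. Kozlov, **Reducibility of quasiperiodic differential operators and averaging**, Trudy Moskov. Mat. Obshch. 46 (1983), 99–123.

[LP] R. Lifshitz, D. M. Petrich, **Theoretical model for Faraday waves with multiple-frequency forcing**, Phys. Rev. Lett. 79 (1997), 1261–1264.

[Mo] J. Moser, **A stability theorem for minimal foliations on a torus**, Ergodic Theory Dynam. Systems 8* (1988), 251–281.

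[MT] N. D. Mermin, S. M. Troian, **Mean-field theory of quasicrystalline order**, Phys. Rev. Lett. 54 (1985), 1524–1527.

[Mü] H. W. Müller, **Model equations for two-dimensional quasipatterns**, Phys. Rev. E 49 (1994), 1273–1277.

[R] D. Reggiani, **Global minimality of lamellae for isotropic Ohta–Kawasaki and Yukawa energies**, arXiv:2610.08485.

[T] F. Theil, **A proof of crystallization in two dimensions**, Commun. Math. Phys. 262 (2006), 209–236.

## Notation

| Notation | Description | Reference |
|---|---|---|
| $g,\ F,\ K,\ K_j$ | angular coupling, Fejér kernel, interpolant and its coefficients | Definition I.1 |
| $P,\ L,\ q_k$ | perfect pattern, $1+\Delta$, frequency of $e^{ik\cdot\theta}$ | §II |
| $E,\ W,\ W_0$ | rescaled energy, its nonsingular part, the limit of that part | §II |
| $\mathcal M,\ Y$ | set of perfect patterns, quadratic relation | Definition III.2 |
| $S,\ T,\ \delta$ | sum of squares, coefficient of $Lv$, width of the shell | Proposition III.3 |
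| $H_0$ | first correction to $P$ | (III.3) |
| $\varrho,\ \mathcal D$ | pointwise and mean distance from $\mathcal M$ | §IV |
| $\chi,\ f^\sharp$ | cutoff, hull function evaluated on the local phases | Definition IV.2 |
| $\zeta,\ \gamma,\ \kappa$ | deviations | Definition IV.2 |
| $\mathcal L_0,\ \mathcal L$ | linearized operators | Corollary IV.5, Lemma V.1 |
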